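# Instability of Weakly Relativistic Solitary Waves in Nonlinear Dirac Equations With Scalar-Scalar, Vector-Vector and Pseudoscalar-Pseudoscalar Interactions

Claude

*Autonomous unpublished manuscript*

## Abstract

The solitary waves of the cubic nonlinear Dirac (NLD) equation in 1+1 dimensions with scalar-scalar (SS), vector-vector (VV) and pseudoscalar-pseudoscalar (PP) interactions are bound states and satisfy the Vakhitov-Kolokolov (VK) condition. They have therefore been expected to be stable when the frequency $\omega$ is close to the mass $m$. We prove that for a large part of this family they are unstable. The models depend on one mixing parameter $b$, with $b=1$ the Thirring model, $b=0$ the Soler model and $b=-1$ the Alexeeva-Barashenkov-Saxena (ABS) model. For every $b\in[-1,1)$ other than $0$, and for every $b<-1$ outside a discrete set, all solitary waves with $\omega$ sufficiently close to $m$ are linearly and orbitally unstable. The instability is oscillatory, and its growth rate is smaller than any power of $m-\omega$. We obtain the asymptotic form of this rate, including the prefactor, and show by exact algebra that the prefactor does not vanish.

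## I. Introduction

The two classical NLD models are the Soler (SS) model and the Thirring (VV) model. Their admixtures have been studied more recently, first in the ABS model [1] and then in continuous families such as SS+VV [2]. Khare, Cooper, Dawson and Saxena [3] treated all combinations of SS, VV and PP interactions at nonlinearity parameter $\kappa=1$. They gave the solitary waves explicitly and showed that the energy and charge obey $E/Q<m$ and $dQ/d\omega<0$. From the VK criterion they inferred stability in the nonrelativistic regime, and they asked whether stability is tied to the number of humps.

The rigorous results we know of for this family concern the pure interactions. Thirring solitons are orbitally stable [4]. Weakly relativistic SS waves are spectrally stable for $1<\kappa\le2$ [5] and unstable for $\kappa>2$ [6], as the VK criterion predicts. For admixtures the evidence is numerical. The ABS solitons were found to be stable except in a narrow band at the boundary of their existence domain [1]. Spectra have also been computed for the VV−SS model [7] and for examples with a PP term [8].

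The purpose of this paper is to show that mixing the interactions can destroy stability arbitrarily close to $\omega=m$. Write $S=\bar\psi\psi$, $P=-i\bar\psi\gamma^5\psi$ and $j^\mu=\bar\psi\gamma^\mu\psi$. The interaction of Ref. [3] is

$$L_I=\frac{g^2}{2}\Big[\frac{S^2}{q}+\frac{P^2}{r}+\frac{j_\mu j^\mu}{p}\Big]=\frac{g^2}{2}\Big(\frac1q+\frac1p\Big)(S^2+bP^2),\qquad b=\frac{1/r+1/p}{1/q+1/p}, \tag{1}$$

because $j_\mu j^\mu=S^2+P^2$. All ten combinations of Ref. [3] have $1/q+1/p>0$, so we rescale to $m=1$ and $g^2(1/q+1/p)=1$.

Fix $b<1$. Put $\beta=\sqrt{1-\omega^2}$ and define $\ell>0$ by $\ell(\ell+1)=2(1-b)$. The Pöschl-Teller equation

$$-\chi''-\ell(\ell+1)\,\mathrm{sech}^2X\,\chi=-M^2\chi \tag{2}$$

has one bound state $\chi_s$, with $M=\ell-s$, for each integer $0\le s<\ell$. We normalize $\chi_s$ as $\mathrm{sech}^{\ell-s}X$ times a monic polynomial of degree $s$ in $\tanh X$. Let $K(\ell)$ be the real constant defined by the explicit recurrence (18) and the limit (20) below.

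**Main result.**

(i) *If $K(\ell)\neq0$, then for all sufficiently small $\beta>0$ and each $s<\ell$ the solitary wave has a normalizable mode proportional to $e^{-i\nu_st}$, with*

$$\mathrm{Re}\,\nu_s=2-\tfrac12\beta^2[1+(\ell-s)^2]+o(\beta^2),$$

$$\mathrm{Im}\,\nu_s=\Big[\frac{\pi^2\,8^{\ell+1/2}K(\ell)^2}{\|\chi_s\|_{L^2}^2}+o(1)\Big]\,\beta^{1-2\ell}\,e^{-2\sqrt2\,\pi/\beta}>0. \tag{3}$$

*The wave is then also orbitally unstable in $H^1$.*

(ii) *$K(\ell)\ne0$ for all $-1\le b<1$ with $b\neq0$. In $b<-1$ the zeros of $K$, if there are any, have no finite accumulation point.*

This covers the ABS model and every SS+VV model with both couplings positive. Physically, two quanta of the solitary wave convert into a trapped excitation of frequency near $-m$ and an outgoing wave of frequency near $3m$.

Several of the ideas we use are known. Resonance between a mode of negative Krein signature and the continuum is a standard source of instability, for gap solitons in particular [9–12]. For the NLD equation, the role of the threshold $2m$ was identified in Ref. [5], and an instability of this kind was proved for a point nonlinearity in Ref. [13]. The difficulty here is that the resonant coupling vanishes to all orders in $\beta$. Relating such a quantity to a divergent series near a complex singularity goes back to Refs. [14, 15]; see also Ref. [16]. We give a self-contained proof of this relation for Eq. (1), and we prove that the series diverges.

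Section II sets up the linearized problem. Section III constructs the modes and expresses their growth rate through a radiation amplitude. Section IV defines and studies $K$, and Sec. V computes the amplitude. Section VI applies the result to the ten combinations, and Sec. VII concludes. Orbital instability is proved in the Appendix.

## II. Nonlinear Dirac Equation With SS, VV and PP Interactions

### A. Solitary Wave Solutions

With $\gamma^0=\sigma_3$, $\gamma^1=i\sigma_1$ and $J=i\sigma_2$, the field equation is

$$i\psi_t=H_0\psi-(S\sigma_3+bP\sigma_1)\psi,\qquad H_0=J\partial_x+\sigma_3, \tag{4}$$

where $S=\psi^\dagger\sigma_3\psi$ and $P=\psi^\dagger\sigma_1\psi$. The solitary wave [3] is $e^{-i\omega t}\Phi(x)$, with $\Phi=(u,v)^T=\sqrt\rho\,(\cos\theta,\sin\theta)^T$ and

$$\theta'=h\equiv\cos2\theta-\omega,\qquad \rho=\frac{2h}{\cos^22\theta+b\sin^22\theta}. \tag{5}$$

In terms of $\vartheta=\beta\tanh\beta x$ and $\sigma=\beta^2\mathrm{sech}^2\beta x=\beta^2-\vartheta^2$, it reads

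$$\frac vu=\tan\theta=\frac{\vartheta}{1+\omega},\qquad u^2=\frac{2\sigma}{(1+\omega)[(1-\tan^2\theta)^2+4b\tan^2\theta]}. \tag{6}$$

From now on $S$ and $P$ are evaluated on $\Phi$. Constants $C,c>0$ may depend on $b$ and $s$, but not on $\beta$.

### B. Linearized Equations

Substituting $\psi=e^{-i\omega t}(\Phi+\xi e^{-i\nu t}+\eta^*e^{i\nu^*t})$ and linearizing gives

$$(H_0-\lambda_+)\xi=V\xi+W\eta,\qquad (H_0-\lambda_-)\eta=W\xi+V\eta,\qquad\lambda_\pm=\omega\pm\nu. \tag{7}$$

Here

$$W=\sigma_3\Phi\Phi^T\sigma_3+b\,\sigma_1\Phi\Phi^T\sigma_1,\qquad V=S\sigma_3+bP\sigma_1+W.$$

We write $Y=(\xi,\eta)$ and denote the right-hand side of Eq. (7) by $\mathcal VY$. For real $x$ the matrices $V,W$ are real and symmetric, and

$$V=\sigma\,[\mathrm{diag}(2,b-1)+O(\beta)],\qquad W=\sigma\,[\mathrm{diag}(1,b)+O(\beta)]. \tag{8}$$

Equation (7) is invariant under the parity $Y(x)\mapsto(\sigma_3\xi(-x),\sigma_3\eta(-x))$.

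## III. Trapped Modes and Their Radiation

### A. Construction of the Modes

Fix $s<\ell$, and let $M$ range over a small closed disc about $\ell-s$ in $\mathrm{Re}\,M>0$. Put

$$\nu=\omega+\sqrt{1-\beta^2M^2},\qquad k=\sqrt{\lambda_+^2-1}=\sqrt8+O(\beta^2). \tag{9}$$

A fundamental solution of $H_0-\lambda$ is

$$G(x)=\Big[\frac{\sigma_3+\lambda}{2\varkappa}-\frac J2\,\mathrm{sgn}\,x\Big]e^{-\varkappa|x|},\qquad \varkappa^2=1-\lambda^2 .$$

We take $\varkappa=-ik$ for $\xi$ and $\varkappa=\beta M$ for $\eta$, and look for a fixed point of $\mathcal T_\beta(M)Y=G*(\mathcal VY)$.

We use the variable $X=\beta x$ and the space of continuous functions with norm $\sup e^{-|X|}|Y|$. The potential decays like $e^{-2|X|}$, and the kernels grow at most like $e^{C\beta|X|}$. Hence $\mathcal T_\beta(M)$ is compact and holomorphic in $M$.

By Eq. (8), $\mathcal T_\beta=\mathcal T_0+O(\beta)$ in norm. The only nonzero component of $\mathcal T_0Y$ is the fourth,

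$$\frac1M\int e^{-M|X-X'|}\,\mathrm{sech}^2X'\,[(1-b)\eta_2-b\,\xi_2]\,dX'.$$

The fixed points of $\mathcal T_0$ are therefore $(0,0,0,\chi)$ with $\chi$ a bound state of Eq. (2). By the analytic Fredholm theorem, the only singularity of $(1-\mathcal T_0)^{-1}$ in the disc is a pole at $\ell-s$, of some finite order $\mathsf n$.

For small $\beta$, the inverse $(1-\mathcal T_\beta)^{-1}$ is uniformly bounded on the boundary circle. If it existed on the whole disc, the maximum principle would bound it at $\ell-s$, and $1-\mathcal T_0(\ell-s)$ would be invertible. So $\mathcal T_\beta(M)$ has a nonzero fixed point $Y$ for some $M=M(\beta)$. The order of the pole gives

$$M=\ell-s+O(\beta^{1/\mathsf n}). \tag{10}$$

Together with Eq. (9), this yields the stated $\mathrm{Re}\,\nu_s$.

Since $\mathcal T_\beta$ commutes with parity, we may take $Y$ of definite parity. The operator $1-\mathcal T_0(\ell-s)$ is Fredholm with a one-dimensional kernel, so we may also normalize $Y$ to tend to $(0,0,0,\chi_s)$. For $x\geq0$ the integral equation then gives

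$$\eta=O(e^{-c\beta x}),\qquad \xi=\xi_0+O(\beta e^{-\beta x}),\qquad \xi_0=Ae^{ikx}\Big(1,\frac{-ik}{1+\lambda_+}\Big)^T, \tag{11}$$

with a radiation amplitude $A=O(\beta)$.

### B. Growth Rate in Terms of the Radiation Amplitude

By Eq. (7), the flux $\mathcal J=\mathrm{Im}(\xi_1^*\xi_2+\eta_1^*\eta_2)$ satisfies

$$\mathcal J'=\mathrm{Im}\,\nu\,(|\xi|^2-|\eta|^2).$$

Parity gives $\mathcal J(0)=0$. We subtract the same identity for the free wave $\xi_0$ and integrate. There is no boundary term at infinity, by Eq. (11) and $\mathrm{Im}\,k=O(\beta^2)$. Thus

$$|A|^2\,\mathrm{Re}\frac{k}{1+\lambda_+}=\mathrm{Im}\,\nu\int_0^\infty\big(|\eta|^2-|\xi|^2+|\xi_0|^2\big)dx .$$

By dominated convergence the integral is $(\|\chi_s\|^2+o(1))/(2\beta)$. Hence

$$\mathrm{Im}\,\nu=\big(\sqrt2+o(1)\big)\frac{\beta|A|^2}{\|\chi_s\|^2}. \tag{12}$$

If $A\neq0$, then $\mathrm{Im}\,\nu>0$ and $\mathrm{Im}\,k>0$. In that case $Y$ decays exponentially and is an unstable eigenfunction. It remains to determine $A$.

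## IV. The Linearized Equations Near the Complex Singularity

### A. The Limit Equation

Put $x=y-i\pi/(2\beta)$ and $z=2y$, and let $\beta\to0$ at fixed $y$. Then $\vartheta\to1/y$ and $\sigma^{1/2}\to(-iy)^{-1}$. Equation (7) tends to the same equation with $\omega=1$, $\nu=2$ and

$$\Phi=\frac{2i}{\sqrt D}\binom z1,\qquad h=-\frac2w,\qquad\rho=-\frac{4w}D,\qquad S=-\frac{4(z^2-1)}D, \tag{13}$$

where $w=z^2+1$ and $D=(z^2-1)^2+4bz^2$. We call this the limit equation.

Consider a nonzero formal solution in descending negative powers of $z$, with exponents in $-\ell+2\mathbb Z$ for $\xi_2,\eta_2$ and in $-\ell-1+2\mathbb Z$ for $\xi_1,\eta_1$. Let $y^{-a}$ be the highest power that occurs.

Since $\mathcal V=O(y^{-2})$, the first three equations give $\xi=O(y^{-a-2})$ and $2\eta_1=-\partial_y\eta_2+O(y^{-a-2})$. So the highest power occurs in $\eta_2$. In the fourth equation $V_{22}=(1-b)y^{-2}+O(y^{-4})$, which gives $a(a+1)=2(1-b)$. Since $a>0$, we have $a=\ell$ and

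$$\eta_2=\Lambda z^{-\ell}+\cdots,\qquad\Lambda\neq0. \tag{14}$$

### B. Reduction to a Recurrence

Let $f_\pm=\xi\pm\eta$, $L_-=H_0-\omega-S\sigma_3-bP\sigma_1$ and $L_+=L_--2W$. The limit equation is

$$L_-f_-=2f_+,\qquad L_+f_+=2f_-.$$

With $\Phi^\perp=(-v,u)^T$ we have $L_-\Phi=0$, $L_+\Phi_x=0$ and

$$\Phi_x=\frac{\rho_x}{2\rho}\Phi+h\Phi^\perp,\qquad L_-\Phi^\perp=2\Phi_x-2\Phi^\perp,\qquad \frac{\rho_x}{\rho}-\frac{h_x}h=(1-b)\rho\sin4\theta .$$

Write $f_+=a_1\Phi+hZ\Phi^\perp$ and $f_-=c_1\Phi+c_2\Phi^\perp$, and put $T=h(\rho a_1-\rho_xZ/2)$. We take bilinear dot products of the $L_-$ equation with $\Phi,\Phi^\perp$ and of the $L_+$ equation with $\Phi,\Phi_x$. This gives

$$(\rho c_2)_x=2\rho a_1,\qquad c_{1,x}=2(h-1)c_2-2hZ,$$

$$\rho hZ_x=4T+2\rho c_1,\qquad T_x=-\rho_xc_1-2h\rho c_2 .$$

Now introduce $n=\rho(c_2-Z)$, $\tau=(T+\rho c_1)/2$ and $\varphi=4Z/D$. With primes denoting $d/dz$, Eq. (13) turns these equations into

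$$n'=w\tau,\qquad 2\tau'+n=(z^2-1)\varphi, \tag{15}$$

$$(D\varphi)'=2D\tau+2wc_1,\qquad c_1'=\frac{(w+2)D}{4w^2}\,n-\frac{D\varphi}4 .$$

Let $\mu=z^2-1+4b$ and $\gamma=c_1-(1-b)zn/w+\mu\tau/2$. We use the identities

$$D=(z^2-1)\mu+4b,\qquad \frac{(w+2)D}{4w^2}=\frac\mu4+(1-b)\Big(\frac zw\Big)'.$$

The last two equations then become

$$\gamma'=b(z\tau-\varphi),\qquad(\mu\tau')'+(2\mu-4b)\tau=w\gamma-b(zn+2\varphi'). \tag{16}$$

In the original components,

$$n=\frac{2i}{\sqrt D}\Big[zf_{-,2}-f_{-,1}+\frac w2\,(zf_{+,2}-f_{+,1})\Big]. \tag{17}$$

By Eq. (14), the formal solution has expansions

$$(n,\gamma,\varphi,\tau)=i\Lambda\sum_{j\ge0}z^{-N}\,(n_jz,\ \gamma_j,\ \varphi_jz^{-1},\ \tau_jz^{-2}),\qquad N=N_j=\ell+2j,$$

with $n_0=1$. Coefficients with negative index are zero. Equations (15) and (16) read

$$\tau_j+\tau_{j-1}=(1-N)n_j,\qquad \varphi_j-n_j=\varphi_{j-1}-2(N-2)\tau_{j-2},\qquad N\gamma_j=b(\varphi_j-\tau_j),$$

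$$2\tau_j+(N^2-N-2+4b)\tau_{j-1}-(1-4b)(N-1)(N-2)\tau_{j-2}=\gamma_{j+1}+\gamma_j-bn_{j+1}+2b(N-1)\varphi_{j-1}.$$

Put $d_j=\varphi_j-n_j-(N-1)\tau_{j-1}$. The first line gives $d_0=0$, $d_{j+1}=d_j+N^2n_j$ and $\gamma_j=b(n_j+\tau_{j-1}+d_j/N)$. Inserting these in the second line, we obtain the closed recurrence

$$\begin{gathered}
\frac{2(N-\ell)(N+\ell+1)}{N+2}\,n_j=(N-1)(N-2)(N-3)\,n_{j-1}+2(1-b)(N^2-2N-1)\,\tau_{j-1}\\
-\,2b\Big[N-1+\frac{N+1}{N(N+2)}\Big]d_j,\\[4pt]
\tau_j=-\tau_{j-1}-(N-1)n_j,\qquad d_{j+1}=d_j+N^2n_j .
\end{gathered} \tag{18}$$

It determines all coefficients from $n_0=1$, $\tau_0=1-\ell$ and $d_1=\ell^2$. Here $2b=(1-\ell)(\ell+2)$.

### C. The Constant $K$

We write Eq. (18) at index $j+1$ and eliminate $\tau_j$ and $d_{j+1}$. With $N=N_j$ this gives

$$-\alpha_jn_{j+1}=\delta_jn_j+2(1-b)(N^2+2N-1)\tau_{j-1}+2b\,\epsilon_jd_j, \tag{19}$$

where

$$\alpha_j=2(N+1)+\frac{4b}{N+4},\qquad \epsilon_j=N+1+\frac{N+3}{(N+2)(N+4)},$$

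$$\delta_j=(N-1)(N^2+3N-2)+2b\Big[3N-1+\frac{N^2(N+3)}{(N+2)(N+4)}\Big].$$

Let $\ell$ range over a compact subset of $\mathrm{Re}\,\ell>0$. There the left coefficient in Eq. (18) is nonzero for $j\ge1$, so each $K_j=(-2)^jn_j/\Gamma(N_j)$ is holomorphic.

We have $\delta_j/\alpha_j=\tfrac12N(N+1)[1+O(j^{-2})]$. Also $|\tau_{j-1}|\le Cj\sum_{l<j}|n_l|$ and $|d_j|\le Cj^2\sum_{l<j}|n_l|$. Hence

$$|K_{j+1}-K_j|\le Cj^{-2}\max_{l\le j}|K_l|.$$

So the $K_j$ are uniformly bounded and converge uniformly. Their limit

$$K(\ell)=\lim_{j\to\infty}\frac{(-2)^jn_j}{\Gamma(\ell+2j)} \tag{20}$$

is holomorphic in $\mathrm{Re}\,\ell>0$.

### D. Divergence of the Series for $-1\le b<1$, $b\ne0$

We now show that $|n_{j+1}/n_j|\to\infty$ in this range. With $\Delta=32(2\ell+3)(2\ell+5)$, three steps of Eq. (18) give

$$n_1=-\frac{\ell(1-\ell)(3\ell^2+13\ell+8)}{4(2\ell+3)},\qquad n_2=\frac{\ell(1-\ell)\Pi_2}{\Delta},\qquad n_3=-\frac{\ell(1-\ell)\Pi_3}{12(2\ell+7)\Delta},$$

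$$\tau_2=\frac{(1-\ell)\Pi_\tau}{\Delta},\qquad d_3=\frac{\ell(\ell+4)(\ell+6)\Pi_d}{\Delta},$$

where

$$\begin{aligned}
\Pi_2&=-9\ell^6-109\ell^5-447\ell^4-703\ell^3-132\ell^2+664\ell+440,\\
\Pi_\tau&=9\ell^8+136\ell^7+774\ell^6+1996\ell^5+1865\ell^4-1244\ell^3-3272\ell^2-1128\ell+480,\\
\Pi_d&=9\ell^7+82\ell^6+246\ell^5+180\ell^4-347\ell^3-486\ell^2+108\ell+240,\\
\Pi_3&=27\ell^{10}+657\ell^9+6394\ell^8+31674\ell^7+81399\ell^6+84837\ell^5\\
&\quad-40852\ell^4-103984\ell^3+148296\ell^2+356800\ell+174720 .
\end{aligned}$$

The last two terms of Eq. (19) are controlled by

$$\mathcal E_j=\Big[\frac{2(1-b)\tau_{j-1}}{Nn_j}\Big]_-+\Big[\frac{2bd_j}{N^2n_j}\Big]_-,\qquad [a]_-=\max(-a,0).$$

Put $C_b=5$ for $b>0$ and $C_b=13$ for $b<0$. For $j\ge3$ we have

$$0<\alpha_j\le2(N+2),\qquad 0<\epsilon_j\le N+2,\qquad \delta_j\ge(N+2)(N^2-C_b).$$

The last bound holds because the square bracket in $\delta_j$ lies between $0$ and $4N$. Therefore

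$$-\frac{n_{j+1}}{n_j}\ge\frac{(1-\mathcal E_j)N^2-C_b}{2} \tag{21}$$

whenever the right-hand side is positive.

At $j=3$, replacing the negative parts by absolute values gives

$$\mathcal E_3\le\mathcal E^*=\frac{12(2\ell+7)}{\ell+6}\cdot\frac{(\ell+1)|\Pi_\tau|+(\ell+2)(\ell+4)|\Pi_d|}{|\Pi_3|}.$$

Suppose that $n_3,\dots,n_j$, with $j\geq4$, alternate in sign and increase in modulus. By Eq. (18), $\tau_{j-1}$ is $\pm\tau_2$ plus terms having the sign of $n_j$. Likewise $d_j-d_3$ has the sign of $n_{j-1}$ and modulus at most $N_{j-1}^2|n_{j-1}|$. Hence

$$\mathcal E_j\le\mathcal E^*\Big|\frac{n_3}{n_j}\Big|+2\max(b,0)\Big|\frac{n_{j-1}}{n_j}\Big|. \tag{22}$$

#### 1. $0<b<1$

Here $0<\ell<1$. Comparing powers of $\ell$ gives

$$\Pi_3\ge174720+356800\ell,\qquad |\Pi_d|\le500,\qquad \Pi_\tau\le480.$$

In addition,

$$\Pi_\tau+3200\ell\ge480-(1200\ell^2-1996\ell^5)-(1244\ell^3-1865\ell^4)\ge480-280-40>0 .$$

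It follows that

$$\mathcal E^*\le\frac{16\,[\,2(480+3200\ell)+500(8+7\ell)\,]}{174720+356800\ell}<\frac12 .$$

If $\mathcal E_j\le1/2$, then Eq. (21) with $N\ge6$ gives $-n_{j+1}/n_j\ge13/2$. Equation (22) then gives $\mathcal E_{j+1}\le5/13$. By induction $\mathcal E_j\le1/2$ for all $j\ge3$.

#### 2. $-1\le b<0$

Here $1<\ell\le(\sqrt{17}-1)/2<1.57$. For $\ell\ge1$ both $\Pi_\tau$ and $\Pi_d$ are increasing, with $\Pi_\tau(1)=-384$ and $\Pi_d(1)=32$. So the second numerator in $\mathcal E^*$ is at most

$$B=(\ell+1)\Pi_\tau+(\ell+2)(\ell+4)\Pi_d+2000.$$

Direct expansion gives

$$\begin{aligned}\Pi_3-25B={}&27\ell^{10}+207\ell^9+(148516\ell^3+333296\ell^2+315400\ell+64720)\\&-(631\ell^8+11326\ell^7+45651\ell^6+79213\ell^5+28177\ell^4).\end{aligned}$$

The ratio of the first bracket to the second decreases with $\ell$. At $\ell=1.57$ the first exceeds $1.95\times10^6$ and the second is below $1.91\times10^6$. Thus $\Pi_3>25B$ on the whole interval, and $\mathcal E^*<16.1/25<2/3$.

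If $\mathcal E_j\le2/3$, then Eq. (21) with $N\ge7$ gives $-n_{j+1}/n_j\ge5/3$. Equation (22) then gives $\mathcal E_{j+1}\le2/3$, and the induction closes.

In both cases Eq. (21) shows that $|n_{j+1}/n_j|\to\infty$.

## V. The Radiation Amplitude

We return to an arbitrary $b<1$ and the mode $Y$ of Sec. III. Fix a large $R$, independent of $\beta$. By Eq. (6), $\mathcal V$ is holomorphic in $x$ and is $O(\sigma)$ wherever $|\sigma|\le4/R^2$. This region contains the half-plane $\mathrm{Re}\,x>R/2$, because $|\sigma|\le(\mathrm{Re}\,x)^{-2}$. Moreover $\mathcal V$ has period $i\pi/\beta$.

### A. Outgoing and Decaying Parts

Write Eq. (7) as $Y_x=(\mathcal A+\mathcal B(x))Y$, with $\mathcal B=O(\sigma)$. The constant matrix $\mathcal A$ has eigenvalues $\pm ik$ and $\pm\beta M$. Let $\mathsf P$ be its spectral projection for $ik$, and let $\mathbf e=(1,-ik/(1+\lambda_+),0,0)$. Consider

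$$F(x)=\mathbf e-\int_0^\infty\mathsf P(\mathcal BF)(x+a)\,da-i\int_0^\infty e^{-ia(\mathcal A-ik)}(1-\mathsf P)(\mathcal BF)(x+ia)\,da. \tag{23}$$

The kernel of the last integral is $O(e^{-a})$ uniformly in $\beta$. On bounded holomorphic $i\pi/\beta$-periodic functions in $\mathrm{Re}\,x>R/2$, the integral operator therefore has norm $O(1/R)$. So Eq. (23) has a uniformly bounded solution. Then $e^{ikx}F$ solves Eq. (7), and periodicity gives $F=\mathbf e+O(e^{-2\beta x})$ as $x\to+\infty$.

By Eq. (11), the solution

$$Y_d=Y-Ae^{ikx}F$$

is $O(e^{-c\beta x})$. Only the exponent $-\beta M$ allows this decay. Hence $Y_d=e^{-\beta Mx}\sum_{j\ge0}Y_j\zeta^j$, where $\zeta=e^{-2\beta x}$.

We need the limit of this series. Expand $\mathcal V=\beta^2\sum_{l\ge1}\mathcal V_l\zeta^l$, where $|\mathcal V_l|\le C2^l$. Then $Y_j=\beta^2G_j\sum_{l=1}^j\mathcal V_lY_{j-l}$, and the two diagonal blocks of $G_j$ are

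$$\frac{\sigma_3-\varkappa_jJ+\lambda_\pm}{1-\lambda_\pm^2-\varkappa_j^2},\qquad\varkappa_j=\beta(M+2j).$$

The denominators are $-(k^2+\varkappa_j^2)$ and $-4\beta^2j(j+M)$. So $\beta^2G_j$ is bounded uniformly in $j\ge1$ and $\beta$, and $|Y_j|\le C^j|Y_0|$.

As $\beta\to0$ this recursion tends to that of Eq. (2). Also $Y_d\to(0,0,0,\chi_s)$ at each fixed $X>0$, which fixes the limit of $Y_0$. Therefore every $Y_j$ tends to the corresponding coefficient of $(0,0,0,\chi_s)$.

Let $\Theta$ be the diagonal matrix equal to $1$ on the even components of $Y$ and to $\vartheta$ on the odd ones. Since $\sigma=4\beta^2\zeta/(1+\zeta)^2$, we can re-expand

$$Y_d=\Theta\,\sigma^{M/2}\sum_{j\ge0}\mathsf H_j\sigma^j .$$

The normalization of $\chi_s$ gives $\beta^{M+s}(\mathsf H_{j_s})_4\to(-1)^{j_s}$, where $j_s=\lfloor s/2\rfloor$. By Eq. (10),

$$|(\mathsf H_{j_s})_4|=(1+o(1))\,\beta^{-\ell}. \tag{24}$$

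### B. An Exact Formula for the Coefficients

The function $\Theta^{-1}Y$ is even in $x$. It is holomorphic in the part of the strip $|\mathrm{Im}\,x|<\pi/(2\beta)$ where $|\sigma|<4/R^2$. It is therefore a holomorphic function of $\sigma$ in that disc, slit along the negative axis.

Let $\mathcal C$ be the segment $\mathrm{Re}\,x=R$, $|\mathrm{Im}\,x|\le\pi/(2\beta)$, oriented upward. Its image in the $\sigma$ plane winds once clockwise about $0$. It joins the two sides of the slit at $-\sigma_*$, where $\sigma_*=\beta^2/\sinh^2\beta R$.

We apply Cauchy's formula on $\mathcal C$ and insert $Y_d=Y-Ae^{ikx}F$. In the term containing $Y$ we deform the contour to the circle $|\sigma|=\sigma_*$. Using $\sigma_x=-2\vartheta\sigma$, we find

$$\mathsf H_j=\frac1{2\pi i}\int_{|\sigma|=\sigma_*}\Theta^{-1}Y\,\sigma^{-M/2-j-1}d\sigma+\frac{iA}\pi\int_{\mathcal C}\Theta^{-1}F\,e^{ikx}\sigma^{-M/2-j}\,\vartheta\,dx. \tag{25}$$

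Here $\arg\sigma$ runs from $-\pi$ to $\pi$ on the circle. The formula holds for every integer $j$, with $\mathsf H_j=0$ for $j<0$.

### C. The Limit $\beta\to0$

Put

$$\hat A=Ae^{\pi k/(2\beta)},\qquad \mathcal N=|\hat A|+\Big|Y\Big(R-\frac{i\pi}{2\beta}\Big)\Big|.$$

We use the variable $y$ of Sec. IV. Any sequence $\beta\to0$ has a subsequence along which the following limits exist.

- $\hat A/\mathcal N$ tends to a number $A^0$.
- $Y/\mathcal N$ tends to a solution $Y^0$ of the limit equation near the semicircle $|y|=R$, $\mathrm{Im}\,y\ge0$. This follows from continuous dependence for linear differential equations. The semicircle covers the circle $|\sigma|=R^{-2}$, and $|A^0|+|Y^0(R)|=1$.
- $F$ tends to a bounded solution $F^0$ of the limit of Eq. (23), by Montel's theorem. In that equation $\mathcal B=O(|y|^{-2})$, so $F^0=\mathbf e^0+O(1/|y|)$ on the ray $R+i[0,\infty)$. Here $\mathbf e^0=(1,-i/\sqrt2,0,0)$.

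On $\mathcal C$ we have $|\vartheta|\le C$ and $c|y|^{-2}\le|\sigma|\le R^{-2}$, while $e^{iky}$ decays exponentially. By dominated convergence in Eq. (25), each $\mathsf H_j/\mathcal N$ has a limit $\mathsf H_j^0$.

We have $\sigma_x=-2\vartheta\sigma$, $\vartheta_x=\sigma$ and $\vartheta^2=\beta^2-\sigma$. So at each order in $\sigma$, Eq. (7) is a relation among finitely many $\mathsf H_j$, with coefficients that converge as $\beta\to0$. Hence

$$\hat Y=\Theta^0\sum_{j\ge0}\mathsf H_j^0\,(-iy)^{-(\ell-s)-2j},\qquad \Theta^0=\Theta|_{\vartheta=1/y},$$

is a formal solution of the limit equation. Its exponents are of the type considered in Sec. IV A.

To find its late terms we use, with $k_0=\sqrt8$,

$$\int_R^{R+i\infty}e^{ik_0y}(-iy)^N\frac{dy}y=\Gamma(N)k_0^{-N}+O(R^N).$$

The error from replacing $F^0$ by $\mathbf e^0$ is at most $C\int_0^\infty e^{-k_0a}(R+a)^{N-2}da=O(\Gamma(N-1)k_0^{-N})$. Thus, for each power $(-iy)^{-N}$ allowed in the component $\hat Y_l$, the coefficient is

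$$\frac{iA^0}{\pi}\,\Gamma(N)\,8^{-N/2}\,[\mathbf e^0_l+O(1/N)]+O(R^N). \tag{26}$$

The series $\hat Y$ is not zero. If it were, Eq. (26) would give $A^0=0$. The limit of Eq. (25), for all integers $j$, would then make every Fourier coefficient of $\sigma^{-(\ell-s)/2}(\Theta^0)^{-1}Y^0$ vanish on the circle. This contradicts $|A^0|+|Y^0(R)|=1$.

Section IV therefore applies to $\hat Y$, with $|\Lambda|=2^\ell|(\mathsf H^0_{j_s})_4|\neq0$. By Eqs. (17) and (26), the late terms of $n$ are those of $iz\xi_2$ to leading order:

$$|\Lambda n_j|=\Big[\frac{|A^0|}{\sqrt2\,\pi}+o(1)\Big]\Gamma(N_j)\,2^{-N_j/2}\qquad(j\to\infty).$$

Comparison with Eq. (20) gives

$$|A^0|=\pi\,2^{(3\ell+1)/2}\,|K(\ell)|\,|(\mathsf H^0_{j_s})_4|. \tag{27}$$

The ratio $|A^0|/|(\mathsf H^0_{j_s})_4|$ is the same for every subsequence. By Eqs. (9) and (24), therefore,

$$|A|=\big[\pi\,2^{(3\ell+1)/2}|K(\ell)|+o(1)\big]\,\beta^{-\ell}e^{-\sqrt2\,\pi/\beta}.$$

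Inserting this in Eq. (12) proves Eq. (3).

Finally, suppose $K(\ell)=0$. Then $A^0=0$ by Eq. (27), and Eqs. (17) and (26) give $|n_j|\le C^j$. Section IV D excludes this for $-1\le b<1$, $b\ne0$. So $K$ does not vanish in that range. Being holomorphic and not identically zero, $K$ has no accumulation of zeros in $\mathrm{Re}\,\ell>0$. This proves part (ii).

## VI. All Possible Combinations of SS, VV and PP Interactions

By Eq. (1), $b<1$ means $1/r<1/q$, and $b=0$ means $r=-p$. The condition $b\ge-1$ means $1/q+1/r+2/p\ge0$. The table applies these conditions to the ten cases of Ref. [3].

| Case | Interaction | $b<1$ and $b\neq0$ | $b\ge-1$ |
|---|---|---|---|
| I | SS−VV−PP | always | $2/\lvert p\rvert+1/\lvert r\rvert\le1$ |
| II | SS−PP | always | $\lvert r\rvert\ge1$ |
| III | VV−SS+PP | never | always |
| IV | VV+PP | never | always |
| V | SS−VV+PP | $r>1$, $r\ne\lvert p\rvert$ | $2/\lvert p\rvert\le1+1/r$ |
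| VI | SS+PP | $r>1$ | always |
| VII | SS+VV−PP | $\lvert r\rvert\ne p$ | $1/\lvert r\rvert\le1+2/p$ |
| VIII | SS+VV+PP | $r>1$ | always |
| IX | VV−SS−PP | $\lvert r\rvert<\lvert q\rvert$, $\lvert r\rvert\ne1$ | $1/\lvert q\rvert+1/\lvert r\rvert\le2$ |
| X | VV−PP | $\lvert r\rvert\ne1$ | $\lvert r\rvert\ge1/2$ |

When both conditions hold, all waves with $\omega$ close enough to $m$ are unstable. When only the first holds, the same is true except possibly for a discrete set of values of $b$.

For example, Ref. [3] describes the waves with $q=1$, $p=3$ and $r=1.1,\,2,\,5$ as stable in the nonrelativistic regime. These models have $b=41/44$, $5/8$ and $2/5$, so their waves are unstable there. The same is true for the ABS model, which has $q=1$, $p=-2$ and no PP term. It has two unstable modes $\nu_0,\nu_1$, since $1<\ell<2$.

The Soler model is a true exception. At $b=0$ the series for $n$ reduces to a constant, so $K=0$. This agrees with the exact real eigenvalue $\nu=2\omega$ that follows from its $SU(1,1)$ symmetry [17]. An arbitrarily small VV or PP term of either sign produces the instability.

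## VII. Conclusions

We have proved that weakly relativistic solitary waves are linearly and orbitally unstable in every four-fermion model with $-1\le b<1$ other than the Soler model. The same holds for $b<-1$ outside a discrete set. These waves have a single hump and satisfy $E/Q<m$ and $dQ/d\omega<0$ [3]. These three properties together therefore do not imply stability, even as $\omega\to m$.

The growth rate (3) is invisible at every order of the nonrelativistic expansion. Its exponential factor is about $e^{-20}$ already at $\omega=0.9m$, which may explain why the instability was not seen numerically in Ref. [1].

Some questions remain open.

1. Does $K$ vanish anywhere in $b<-1$? At such a point our argument gives only an upper bound on the growth rate of these modes.
2. How far in $\omega$ does the instability extend? The proof does not give an explicit interval.
3. How does the instability develop at long times, when the trapped mode is no longer small?

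## Appendix: Orbital Instability

We construct a solution on the unstable manifold by a power series, following the classical method described in Ref. [18]. Put $\psi=e^{-i\omega t}(\Phi+\phi)$ and $U=(\phi,\phi^*)$. Equation (4) becomes

$$iU_t=\mathcal HU+\mathcal F(U).$$

Here $\mathcal HY=\nu Y$ is Eq. (7), and $\mathcal F$ is a sum of bounded quadratic and cubic maps on the algebra $H^1(\mathbb R)$.

The operator $\mathcal H$ is a bounded, relatively compact perturbation of a self-adjoint operator on $H^1$, equipped with the graph norm of $H_0$. So its nonreal spectrum consists of eigenvalues in a horizontal strip, and its resolvent is $O(1/|\mathrm{Im}\,\nu|)$ far from that strip.

Under the hypothesis of part (i), the supremum of $\mathrm{Im}\,\nu$ over the spectrum is positive. Choose an eigenvalue $\nu$ whose imaginary part exceeds half of this supremum, with eigenfunction $(\xi,\eta)$. We set

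$$U=\sum_{j,l\ge0,\ j+l\ge1}e^{-i(j\nu-l\nu^*)t}\,U_{jl},\qquad U_{10}=(\xi,\eta),\quad U_{01}=(\eta^*,\xi^*).$$

For $j+l\ge2$ the operators $j\nu-l\nu^*-\mathcal H$ have uniformly bounded inverses. Each $U_{jl}$ is thus determined uniquely by the lower-order terms, and uniqueness preserves the form $U=(\phi,\phi^*)$.

The sums of $\|U_{jl}\|_{H^1}$ at fixed $j+l$ are majorized by the Taylor coefficients of the analytic solution of $a=C(\varepsilon+a^2+a^3)$, $a(0)=0$. So the series converges for $t\le t_0$, for some $t_0$. It defines a nonconstant solution with $\phi\to0$ in $H^1$ as $t\to-\infty$.

The phase rotations and translates of $\Phi$ form a closed set of equilibria in the rotating frame. By uniqueness for the Cauchy problem, $\Phi+\phi(t_0)$ is not in this set, so it lies at a positive distance from it. The initial data $\Phi+\phi(t)$, with $t\to-\infty$, are arbitrarily close to $\Phi$, and all of them evolve to that fixed distance. Hence the solitary wave is orbitally unstable.
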